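# Exact efficiency of molecule creation from a one-dimensional Fermi gas of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sweeping a magnetic field across a Feshbach resonance turns fermionic atoms into bosonic molecules, but even slow sweeps leave atoms behind. The first such experiment saturated at 50% conversion [1], and later work showed that the limit depends on the degeneracy of the gas [2]. Existing predictions for this limit use a fitted pairing distance, a weakly interacting atom–molecule mixture, or a single molecular mode. Here we derive the limit for a strongly interacting gas in one dimension, using the thermodynamic Bethe ansatz. A ramp from weak to strong attraction creates $\mathcal N(\zeta_\uparrow)+\mathcal N(\zeta_\downarrow)-\mathcal N(\zeta_\uparrow+\zeta_\downarrow)$ molecules, where $\mathcal N(\zeta)$ is the atom number of an ideal one-component Fermi gas at fugacity $\zeta$. The law has no free parameter and holds at any temperature and spin imbalance. For equal populations in a harmonic tube the efficiency is $1-(T/T_F)\ln(2-e^{-T_F/T})$, and an explicit ramp reaches it in a quarter of a trap period. We also find the counting statistics of the molecules, their rapidity distribution, and the leading correction for a finite initial interaction.

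---

Regal, Ticknor, Bohn and Jin converted half of a $^{40}$K gas at $T/T_F=0.13$–$0.33$ into molecules, and slower ramps gave no more [1]. This fraction was first attributed to the singlet weight of a colliding pair [3]. Hodby *et al.* then showed that it varies with phase-space density, and described their data by pairing atoms that lie within a fitted distance in phase space [2]. The standard microscopic theory follows an ideal atom–molecule mixture at constant entropy down to threshold [4], with interactions added at mean-field level [5]. Other approaches expand in the inverse ramp rate [6], or solve the dynamics exactly with all molecules placed in one mode [7]. None gives an exact limit for a thermal gas whose molecules can move and whose atoms interact strongly during the ramp.

A tight waveguide makes this problem tractable. There the Feshbach field tunes a one-dimensional contact coupling from zero to $-\infty$ [8], and the resulting $^{40}$K molecules have been detected by rf spectroscopy [9]. The gas is integrable at every coupling [10–12]. The work closest to ours is that of Koch, Bastianello and Caux, who treated bound-state formation in the one-dimensional *Bose* gas by maximizing the entropy at zero coupling [13]. Recent studies of interaction cycles in the Fermi gas follow the branch that contains no pairs [14]. Here we solve the fermionic conversion problem. For a gas that starts in equilibrium at vanishing interaction, with fugacities $\zeta_\uparrow$ and $\zeta_\downarrow$, we find

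$$
N_m=\mathcal N(\zeta_\uparrow)+\mathcal N(\zeta_\downarrow)-\mathcal N(\zeta_\uparrow+\zeta_\downarrow),
\qquad
\mathcal N(\zeta)=\int\frac{dx\,dk}{2\pi}\,\frac{1}{1+\zeta^{-1}e^{[k^2+V(x)]/T}} .
\tag{1}
$$

Here $V$ is the axial potential, common to both spin states, and $\hbar=2m=k_B=1$. For an array of tubes, $\mathcal N$ includes a sum over tubes.

The derivation takes three standard tools from the literature. These are Takahashi's thermodynamic Bethe ansatz, which assumes the string hypothesis [11,12], the local density approximation, and generalized hydrodynamics for slow changes of the coupling [15]. Our results are exact within that framework, and we do not prove the framework itself. For one particular ramp we avoid hydrodynamics altogether. All numbers quoted as predictions are evaluations of closed formulas.

We begin with a ring of length $L$ and the Hamiltonian

$$
H_c=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c<0 .
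\tag{2}
$$

Its eigenstates contain bound pairs of energy $2k^2-c^2/2$, unbound atoms of energy $k^2$, and spin strings of length $n=1,2,\dots$. Let $\sigma$, $\rho$ and $\xi_n$ be their densities in the rapidity $k$, with a superscript $h$ for holes. For $L\to\infty$ they obey [11,12]

$$
\begin{aligned}
\sigma+\sigma^h&=\tfrac1\pi-a_2*\sigma-a_1*\rho,\\
\rho+\rho^h&=\tfrac1{2\pi}-a_1*\sigma-\textstyle\sum_n a_n*\xi_n,\\
\xi_n+\xi_n^h&=a_n*\rho-\textstyle\sum_m A_{nm}*\xi_m .
\end{aligned}
\tag{3}
$$

The star denotes convolution, $a_n$ is the kernel with Fourier transform $e^{-n|cq|/2}$, and

$$
A_{nm}=(1-\delta_{nm})a_{|n-m|}+2a_{|n-m|+2}+\dots+2a_{n+m-2}+a_{n+m}.
$$

The number of pairs is $N_m=L\int\sigma\,dk$. As $c\to-\infty$ these pairs become tightly bound molecules.

To count them, we give each pair an extra weight $y$ in the partition function. Write $z_{\uparrow,\downarrow}=\zeta_{\uparrow,\downarrow}e^{-k^2/T}$ and $e^{2h}=\zeta_\uparrow/\zeta_\downarrow$. We take $h>0$, and equal populations follow by continuity. Define $B=1+\sigma/\sigma^h$, $U=1+\rho/\rho^h$ and $Y_n=1+\xi_n/\xi_n^h$. The weight $y$ only shifts the pair energy by $-T\ln y$, so Takahashi's equations read

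$$
\begin{aligned}
\ln(B-1)&=\ln(yz_\uparrow z_\downarrow)+c^2/2T-a_2*\ln B-a_1*\ln U,\\
\ln(U-1)&=\ln z_\uparrow-a_1*\ln B+\textstyle\sum_n a_n*\ln Y_n,\\
\ln(Y_n-1)&=-2nh-a_n*\ln U-\textstyle\sum_m A_{nm}*\ln Y_m .
\end{aligned}
\tag{4}
$$

The pressure $p$ is given by

$$
\frac{p(c,y)}{T}=\int\frac{dk}{2\pi}\ln\Lambda,\qquad \Lambda\equiv B^2U .
\tag{5}
$$

As $c\to0^-$, the kernel $a_n$ tends to $\delta(k)$ and $A_{nm}$ tends to $[2\min(n,m)-\delta_{nm}]\delta(k)$. Equations (4) then become algebraic at each $k$. Takahashi used this limit at $y=1$ to recover the ideal gas [11], and we follow his method for general $y$. Set $Q_n^2=Y_n/(Y_n-1)$ for $n\ge1$ and $Q_0^2=U$. The last line of Eq. (4) becomes

$$
Q_n=e^{nh}Q_0\prod_m Y_m^{\min(n,m)},
\qquad\text{so that}\qquad
\frac{Q_{n+1}}{Q_n}=e^{h}\prod_{m>n}Y_m .
\tag{6}
$$

Dividing two successive ratios gives $Q_{n+1}Q_{n-1}=Q_n^2/Y_n=Q_n^2-1$. This recursion makes $(Q_{n+1}+Q_{n-1})/Q_n$ independent of $n$, and the large-$n$ limit of Eq. (6) fixes its value at $2\cosh h$. Hence

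$$
Q_n=\frac{\sinh(\varphi+nh)}{\sinh h},
$$

where $\varphi>h$ because $U>1$. Extending this formula to $n=-1$, we have $U-1=Q_1Q_{-1}$.

By Eq. (6), the second line of Eq. (4) is $U-1=z_\uparrow e^{-h}Q_1/(Q_0B)$. Therefore $BQ_0Q_{-1}=\bar z$, where $\bar z=\sqrt{z_\uparrow z_\downarrow}$. The product $W\equiv BU$ then equals $\bar z\,Q_0/Q_{-1}$, which gives

$$
W-z_\uparrow=\bar z\sinh h\,[\coth(\varphi-h)-1],\qquad
W-z_\downarrow=\bar z\sinh h\,[\coth(\varphi-h)+1].
\tag{7}
$$

The product of these two expressions is $\bar z^2/Q_{-1}^2=\Lambda$. The first line of Eq. (4) is $(B-1)W=yz_\uparrow z_\downarrow$. The infinite system has thus reduced to one quadratic equation,

$$
\Lambda=(W-z_\uparrow)(W-z_\downarrow)=W+yz_\uparrow z_\downarrow .
\tag{8}
$$

It has exactly one root with $W>z_\uparrow$, as Eq. (7) requires.

At $y=1$ this root is $W=1+z_\uparrow+z_\downarrow$. Then $\Lambda=(1+z_\uparrow)(1+z_\downarrow)$, which is the ideal-gas value. Differentiating Eq. (8) at $y=1$ gives $\partial_yW=z_\uparrow z_\downarrow/W$. With the Fermi function $F(z)=z/(1+z)$ and $f_{\uparrow,\downarrow}=F(z_{\uparrow,\downarrow})$, the number of pairs per momentum level is

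$$
\nu\equiv\partial_y\ln\Lambda\big|_{y=1}
=f_\uparrow f_\downarrow\Big(1+\frac1W\Big)
=F(z_\uparrow)+F(z_\downarrow)-F(z_\uparrow+z_\downarrow).
\tag{9}
$$

The last equality follows from $f_\uparrow+f_\downarrow=2-(W+1)/\Lambda$, $F(z_\uparrow+z_\downarrow)=1-1/W$ and $f_\uparrow f_\downarrow=1-W/\Lambda$. For equal populations $\nu=2f^2/(1+f)$. A finite fraction of the atoms is therefore already labeled as paired at arbitrarily weak attraction, although these pairs are far larger than the interatomic spacing.

Equation (9) describes equilibrium at $c=0^-$. A real ramp may start from the ideal gas, and it cannot be adiabatic near $c=0$, where the binding energy vanishes. For bosons this step was handled by a maximum-entropy prescription [13]. We replace that prescription with an inequality.

Start from the Gibbs state at a coupling $c_i$ of either sign. Lower the coupling monotonically to $c_0<0$, at any speed, and call the resulting density matrix $R$. Since $\partial_cH_c\ge0$, the mean energy cannot increase. The atom numbers and the von Neumann entropy are conserved. Let $R_0$ be the Gibbs state at $c_0$ with the original temperature and fugacities. The relative entropy then satisfies

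$$
S(R\|R_0)\le\ln Z(c_0)-\ln Z(c_i)\equiv L\delta ,
\tag{10}
$$

where $Z$ is the grand partition function. This is the familiar link between relative entropy and dissipated work [16]. Because the pressure is continuous, $\delta\to0$ as $c_i,c_0\to0$.

The pair number at $c_0$ commutes with $R_0$. For every real $s$, the Gibbs variational inequality gives

$$
s\,\mathrm{Tr}(RN_m)\le S(R\|R_0)+\ln\mathrm{Tr}\big(R_0e^{sN_m}\big).
$$

Divide by $L$, take $L\to\infty$, and then let $c_i,c_0\to0$. Every limiting value $n_m$ of the pair density obeys

$$
s\,n_m\le g(s)\equiv\int\frac{dk}{2\pi}\ln\frac{\Lambda(y=e^s)}{\Lambda(y=1)} .
\tag{11}
$$

The function $g$ is differentiable and $g(0)=0$. Letting $s\to0$ from both sides forces $n_m=g'(0)=\int\nu\,dk/2\pi$. The pair density is thus independent of how quickly the gas passes through the weakly interacting region. In a trap this stage can be made much shorter than a trap period, and the argument then applies to each fluid cell with $\zeta\to\zeta e^{-V(x)/T}$.

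The rest of the ramp, from $c_0$ to $-\infty$, conserves the number of pairs if it is slow. Away from $c=0$ the quasiparticle species do not change, and each obeys its own continuity equation [15]. For the pairs,

$$
\partial_t\sigma+\partial_x(v^{\rm eff}\sigma)+\partial_k(F^{\rm eff}\sigma)=0 ,
$$

where $v^{\rm eff}$ and $F^{\rm eff}$ are the effective velocity and force. The integral of $\sigma$ over $x$ and $k$ is therefore constant. Integrating Eq. (9) over phase space gives Eq. (1).

In a harmonic tube, $V=\omega^2x^2/4$, one ramp conserves the pair number exactly without being slow. Take

$$
c(t)=\frac{c_0}{\cos\omega t},\qquad 0\le t<\frac{\pi}{2\omega},
\tag{12}
$$

and apply the standard scaling transformation [17], with $\lambda=\cos\omega t$:

$$
\Psi(\{x_j\},t)=\lambda^{-N/2}\exp\Big(\frac{i\dot\lambda}{4\lambda}\sum_jx_j^2\Big)\,
\Phi\Big(\{x_j/\lambda\},\frac{\tan\omega t}{\omega}\Big).
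$$

Substitution shows that $\Phi$ evolves on the infinite line with no trap and with the *constant* coupling $c_0$. That evolution conserves the pair number for any number of atoms.

The end of the ramp corresponds to infinite time for $\Phi$, when the cloud has separated into atoms and pairs. In the laboratory, an object of rapidity $k$ arrives at $x=2k/\omega$, while the size of each pair shrinks to zero as $\lambda/|c_0|$. Every pair therefore ends as a molecule. If the cloud is much longer than $1/|c_0|$, the initial pair number follows from the local density approximation. Equation (12) then delivers the full yield of Eq. (1) in a quarter period.

Equation (1) is simple to evaluate. In a harmonic tube $\mathcal N(\zeta)=(T/\omega)\ln(1+\zeta)$. With Fermi temperatures $T_{\uparrow,\downarrow}=N_{\uparrow,\downarrow}\,\omega$, the efficiency $\chi=N_m/N_\downarrow$ is

$$
\chi=1-\frac{T}{T_\downarrow}\ln\Big[1+e^{-(T_\uparrow-T_\downarrow)/T}-e^{-T_\uparrow/T}\Big].
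\tag{13}
$$

Table I lists values at three of the reduced temperatures used in Ref. [1]. There is no plateau at one half, and for equal populations $\chi$ passes smoothly through 50% at $T=1.04\,T_F$. With an excess of one spin state, the unconverted fraction of the other becomes exponentially small at low temperature.

| $T/T_\uparrow$ | $\chi$ for $N_\downarrow=N_\uparrow$ | $\chi$ for $N_\downarrow=N_\uparrow/2$ |
|---|---|---|
| 0.13 | 0.910 | 0.995 |
| 0.21 | 0.855 | 0.966 |
| 0.33 | 0.779 | 0.896 |

*Table I. Conversion efficiency in one harmonic tube, from Eq. (13).*

Different geometries are better compared at equal entropy. For equal populations, $1-\chi=[\mathcal N(2\zeta)-\mathcal N(\zeta)]/\mathcal N(\zeta)$. At low temperature the numerator is $T\ln2\;\partial_\mu\mathcal N$, where $\mu=T\ln\zeta$. The entropy per atom is $S/N=(\pi^2/3)\,T\,\partial_\mu\mathcal N/\mathcal N$. Hence, whenever the density of states is smooth at the Fermi energy,

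$$
1-\chi\simeq\frac{3\ln2}{\pi^2}\,\frac SN\approx0.21\,\frac SN .
\tag{14}
$$

The coldest cloud of Ref. [1] corresponds to $S/N\approx1.24$. Suppose it is loaded at constant entropy into an array of tubes with a harmonic envelope. Then $\mathcal N\propto-\mathrm{Li}_2(-\zeta)$ and $S/N=3\,\mathrm{Li}_3(-\zeta)/\mathrm{Li}_2(-\zeta)-\ln\zeta$. This gives $\ln\zeta\approx4.6$, and Eq. (1) gives $\chi\approx0.72$.

The solution contains more than the mean yield. Consider a uniform gas prepared in equilibrium at $c=0^-$ and ramped adiabatically. The function $g(s)$ in Eq. (11) then generates all cumulants of the molecule number per unit length. For equal populations, two derivatives of Eq. (8) give the grand-canonical variance

$$
\frac{\mathrm{Var}\,N_m}{L}=\int\frac{dk}{2\pi}\Big[\nu-\frac{3+f}{2(1+f)}\,\nu^2\Big],
\tag{15}
$$

which is always sub-Poissonian.

These statistics coincide with those of a simple pairing rule. List the free single-particle states in the order

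$$
\dots,(k_j,\uparrow),\,(k_j,\downarrow),\,(k_{j+1},\uparrow),\,(k_{j+1},\downarrow),\dots
$$

and fill them independently with their Fermi probabilities. Scan the list from the left, and join two adjacent atoms into a molecule whenever neither has been used already.

To verify the equivalence, record whether the previous state holds a waiting atom. A state of weight $z$ then has the transfer matrix

$$
M(z)=\begin{pmatrix}1&z\\1+yz&0\end{pmatrix}.
$$

The product $M(z_\uparrow)M(z_\downarrow)$ has trace $1+z_\uparrow+z_\downarrow+2yz_\uparrow z_\downarrow$ and determinant $z_\uparrow z_\downarrow(1+yz_\uparrow)(1+yz_\downarrow)$. Its characteristic equation is Eq. (8) with $W$ eliminated, so its larger eigenvalue is $\Lambda$. Since $z$ varies slowly from level to level, the rule reproduces $g(s)$ as $L\to\infty$. The idea of Ref. [2], that atoms close in phase space pair off, thus has an exact one-dimensional form with no adjustable radius.

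Two atoms provide a check that does not use the string hypothesis. Put the $\uparrow$ atom in level $j$ and the $\downarrow$ atom in level $j'$. Only the singlet interacts. At each total momentum the attraction binds only the lowest singlet state of the relative motion, which has $|j-j'|=0$ or $1$. The adiabatic conversion probability is therefore $1$ for $j=j'$, $1/2$ for $|j-j'|=1$, and zero otherwise. Summing over levels gives $\nu=2f_\uparrow f_\downarrow$, the dilute limit of Eq. (9). The singlet factor of Ref. [3] appears here, but only for neighboring levels.

The molecules also inherit the degeneracy of the atoms. At $c=0^-$ the pair states have filling $1-1/B=f_\uparrow f_\downarrow$, and by Eq. (9) their density is $\sigma+\sigma^h=(1+1/W)/2\pi$. A slow uniform ramp preserves the filling as a function of the Bethe quantum number $L\int_0^k(\sigma+\sigma^h)\,dk'$. At $c=-\infty$, Eq. (3) gives $\sigma+\sigma^h=1/\pi$. The final molecules therefore occupy their rapidity states, labeled by the pair momentum $K$, with probability

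$$
n_{\rm mol}(K)=f_\uparrow(k)f_\downarrow(k),\qquad
K=\int_0^k\Big(1+\frac{1}{1+z_\uparrow(k')+z_\downarrow(k')}\Big)dk' .
\tag{16}
$$

For equal populations at $T=0$, this is the ground state of impenetrable bosons.

Finally, we find the leading correction when the gas starts in equilibrium at a small but finite attraction. Let $|\partial|$ multiply Fourier components by $|q|$. To first order, $a_n$ changes by $-n|c||\partial|/2$ and $A_{nm}$ changes by $-nm|c||\partial|$. Define

$$
\ell_1=\ln B+\tfrac12\ln U,\qquad \ell_2=\tfrac12\ln U+\sum_nn\ln Y_n .
$$

The three lines of Eq. (4) acquire the source terms $|c||\partial|\ell_1$, $\tfrac12|c||\partial|(\ell_1-\ell_2)$ and $n|c||\partial|\ell_2$. The pressure is stationary with respect to the densities, so $p/T$ changes by the integral of each source term times the corresponding density.

Let $D=\zeta_\uparrow\partial_{\zeta_\uparrow}+\zeta_\downarrow\partial_{\zeta_\downarrow}$. Applying $D$ to Eq. (4) and comparing with Eq. (3) gives $2\pi\sigma=D\ln B$, $2\pi\rho=D\ln U$ and $2\pi\xi_n=-D\ln Y_n$. The change in $p/T$ is then

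$$
\frac{|c|}{4\pi}\,D\!\int\big(\ell_1|\partial|\ell_1-\ell_2|\partial|\ell_2\big)\,dk .
$$

Write $w_\uparrow=\ln(W-z_\downarrow)$ and $w_\downarrow=\ln(W-z_\uparrow)$. Equation (8) gives $2\ell_1=w_\uparrow+w_\downarrow$. Equation (7) and the large-$n$ limit of Eq. (6) give $2\ell_2=w_\uparrow-w_\downarrow$, up to a constant that drops out. Therefore

$$
\frac{p(c,y)}{T}\simeq\int\frac{dk}{2\pi}\,(w_\uparrow+w_\downarrow)
+\frac{|c|}{4\pi}\,D\!\int w_\uparrow|\partial|w_\downarrow\,dk .
\tag{17}
$$

The $y$ derivative at $y=1$ gives the corrected yield. The expansion requires $|c|$ to be small compared with the momentum scale on which the Fermi functions vary.

Equation (17) also tests the whole weak-coupling analysis. At $y=1$ we have $w_{\uparrow,\downarrow}=\ln(1+z_{\uparrow,\downarrow})$, so $Dw=f$ and $\partial_kw=-2kf/T$ for each spin. The operator $|\partial|$ is the Hilbert transform of $\partial_k$, and so

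$$
D\!\int w_\uparrow|\partial|w_\downarrow\,dk
=-\frac{2}{\pi T}\iint f_\uparrow(k)f_\downarrow(k')\,\frac{k'-k}{k-k'}\,dk\,dk'
=\frac{8\pi n_\uparrow n_\downarrow}{T},
$$

where $n_{\uparrow,\downarrow}$ are the atom densities. The pressure shift is $2|c|n_\uparrow n_\downarrow$, exactly the Hartree term of Eq. (2).

The saturation seen in Ref. [1] thus has an exactly solvable counterpart, in which ideal-gas quantities alone fix the yield of a strongly interacting ramp. The result is restricted to one dimension. It does not settle the three-dimensional problem, and we do not claim a higher yield than the best three-dimensional experiments. A test requires the ramp to reach a binding energy well above $T$ and $T_F$ while remaining below the transverse level spacing, after which further tightening is a two-body process. The tube arrays and rf detection of Ref. [9] could then measure Eq. (1). Because the law has no fitted constant, the fraction of atoms left behind could also serve as a thermometer, or through Eq. (14) as a direct measure of the entropy.

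---

[1] C. A. Regal, C. Ticknor, J. L. Bohn, and D. S. Jin, Nature **424**, 47 (2003).

[2] E. Hodby *et al.*, Phys. Rev. Lett. **94**, 120402 (2005).

[3] E. Pazy, A. Vardi, and Y. B. Band, Phys. Rev. Lett. **93**, 120409 (2004).

[4] J. E. Williams, N. Nygaard, and C. W. Clark, New J. Phys. **8**, 150 (2006).

[5] S. Watabe *et al.*, arXiv:cond-mat/0610079.

[6] B. E. Dobrescu and V. L. Pokrovsky, Phys. Lett. A **350**, 154 (2006).

[7] N. A. Sinitsyn and F. Li, Phys. Rev. A **93**, 063859 (2016).

[8] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).

[9] H. Moritz, T. Stöferle, K. Günter, M. Köhl, and T. Esslinger, Phys. Rev. Lett. **94**, 210401 (2005).

[10] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

[11] M. Takahashi, Prog. Theor. Phys. **46**, 1388 (1971); *Thermodynamics of One-Dimensional Solvable Models* (Cambridge University Press, 1999).

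[12] X.-W. Guan, M. T. Batchelor, and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013).

[13] R. Koch, A. Bastianello, and J.-S. Caux, Phys. Rev. B **103**, 165121 (2021).

[14] Z.-Y. Liu and X.-W. Guan, arXiv:2612.28665; X. Yin, D. Niu, J. Zhang, L. Ye, and Y. Zhang, arXiv:2612.28666.

[15] A. Bastianello, V. Alba, and J.-S. Caux, Phys. Rev. Lett. **123**, 130602 (2019).

[16] S. Deffner and E. Lutz, Phys. Rev. Lett. **105**, 170402 (2010).

[17] V. Gritsev, P. Barmettler, and E. Demler, New J. Phys. **12**, 113005 (2010).
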